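\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[french,british]{babel}

\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Div}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Lifting special automorphisms]{Lifting special automorphisms of affine space from positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Stefan Maubach and Abdul Rauf conjectured that a polynomial automorphism with Jacobian one over a field lifts, with Jacobian one, to every ring that maps onto the field. We prove this in all dimensions when the kernel is nil, in particular for $\Z/p^m\to\F_p$. In characteristic zero we construct a lift by algebraic overconvergent functions, and a polynomial lift over $\Z$ after doubling the number of variables. Polynomial lifting over $\Z$ in the original variables remains open.
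\end{abstract}

\selectlanguage{french}
\begin{abstract}
\noindent
Stefan Maubach et Abdul Rauf ont conjectur\'e qu'un automorphisme polynomial de jacobien un sur un corps se rel\`eve, avec jacobien un, \`a tout anneau dont ce corps est un quotient. Nous le d\'emontrons en toute dimension lorsque le noyau est un nilid\'eal. En caract\'eristique nulle, nous construisons un rel\`evement par des fonctions alg\'ebriques surconvergentes, ainsi qu'un rel\`evement polynomial sur $\Z$ apr\`es doublement du nombre de variables. Sans variables suppl\'ementaires, la question sur $\Z$ reste ouverte.
\end{abstract}
\selectlanguage{british}

\section*{Introduction}

Let $p$ be a prime and $x=(x_1,\ldots,x_n)$ a tuple of variables. All rings are commutative. For a ring $R$ and a polynomial map $F\in R[x]^n$ write $J(F)=\det(\partial_jF_i)$. We call $F$ a Keller map if $J(F)=1$, and denote by $\SA_n(R)$ the group of Keller maps that are invertible under composition.

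In \cite[Sec.~5]{MR} Stefan Maubach and Abdul Rauf ask whether
$$\SA_n(\Z)\longrightarrow \SA_n(\F_p)$$
is onto, and they conjecture surjectivity for every surjection of a ring onto a field. The question arises from their formulation of the Jacobian conjecture in characteristic $p$. An automorphism is called tame if it is a product of affine and triangular ones. Lifting the factors one at a time gives the following \cite[Rem.~5.1]{MR}.

\begin{thm*}[Maubach--Rauf]
Every tame element of $\SA_n(\F_p)$ lifts to $\SA_n(\Z)$.
\end{thm*}

By the theorem of Jung and van der Kulk this settles the case $n\leqslant2$. For $n\geqslant3$ no explicit generators of $\SA_n(\F_p)$ are known. Over $\mathbb{Q}$-algebras, Arno van den Essen, Stefan Maubach and St\'ephane V\'en\'ereau have a result that needs no generators \cite{EMV}.

\begin{thm*}[van den Essen--Maubach--V\'en\'ereau]
For a $\mathbb{Q}$-algebra $R$ and $m\geqslant1$, the map $\SA_n(R[t])\to\SA_n(R[t]/t^m)$ is onto.
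\end{thm*}

The proof integrates polynomials, and in mixed characteristic the denominators are a real obstruction. Every lift of $F\in\SA_n(\F_p)$ to $\Z/p^2$ is invertible. However, the coefficient of $(x_1\cdots x_n)^{p-1}$ in its Jacobian is the same for all lifts, and the equation $J(F)=1$ does not force it to vanish. To our knowledge the conjecture was open for $n\geqslant3$ already for $\Z/p^2\to\F_p$.

We show that this obstruction and all higher ones vanish for automorphisms. The main point is that a divisorial valuation of a rational function field lifts to the Witt vectors in such a way that the volume form keeps its pole order. We apply this to the divisor at infinity of one coordinate system and the volume form of the other.

The first section expresses the obstructions as explicit integer polynomials in the coefficients of $F$. Their vanishing, which we call the divided Keller equations, allows us to lift $F$ along nil ideals.

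In the second section we pass from nil ideals to characteristic zero by an integral version of Moser's lemma on volume forms. It rests on the observation of Paul Monsky and Gerard Washnitzer that integration over an interval of length divisible by $p$ produces no denominators.

The third section proves the divided Keller equations for Keller maps that are tamely ramified at infinity, and the last section draws the conclusions. With $O[x]^h$ denoting the henselisation of $O[x]$ along $(p)$, they are as follows.

\begin{thm*}
Let $O$ be a discrete valuation ring of characteristic zero with maximal ideal $pO$ and residue field $k$, for instance $\Z_{(p)}$.
\begin{enumerate}
\item For every ring $R$ the map $\SA_n(R)\to\SA_n(R_{\mathrm{red}})$ is onto. In particular, so is $\SA_n(\Z/p^m)\to\SA_n(\F_p)$.
\item Every $F\in\SA_n(k)$ lifts to an $O$-automorphism of $O[x]^h$ with Jacobian one. This gives compatible lifts $F^{(m)}\in\SA_n(O/p^m)$ with $\deg F^{(m)}\leqslant Cm$ for a constant $C$.
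\item Every Keller map $F$ over $k$ with $[k(x):k(F)]<p$ lifts to an $n$-tuple in $O[x]^h$ with Jacobian one.
\item For every $F\in\SA_n(\F_p)$ the map $F\times\id_{\mathbb{A}^n}$ lifts to $\SA_{2n}(\Z)$.
\end{enumerate}
\end{thm*}

This settles the infinitesimal, henselian and stable forms of the question. It does not decide whether $\SA_n(\Z)\to\SA_n(\F_p)$ is onto; see Remark~\ref{Rem:open}.

\section{Divided Keller equations}

For $a\in\Z_{\geqslant1}^n$ let $\delta(a)=\gcd(a_1,\ldots,a_n)$, and put $\one=(1,\ldots,1)$. We write $[f]_a$ for the coefficient of $x^{a-\one}$ in $f$, and $\Div h=\sum_i\partial_ih_i$ for an $n$-tuple $h$. If $e_1,\ldots,e_n$ are the standard basis vectors, then
\begin{equation}\label{eq:div}
[\Div h]_a=\sum_i a_i\,[h_i]_{a+e_i}.
\end{equation}
Hence, for an ideal $I\subset R$, a polynomial $f\in R[x]$ is the divergence of a tuple with entries in $I[x]$ if and only if $[f]_a\in\delta(a)I$ for all $a$.

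\begin{lem}\label{Lem:congruent}
Let $A$ be a ring with commuting derivations $\partial_1,\ldots,\partial_n$, and let $F,G\in A^n$ be congruent modulo an ideal $I$. Then $J(F)-J(G)=\Div h$ for a tuple $h$ with entries in $I$.
\end{lem}

\begin{proof}
We may assume that $F$ and $G$ differ only in the $i$-th entry, by $f\in I$. Let $C=(C_1,\ldots,C_n)$ be the cofactors of the $i$-th row of the Jacobian matrix. The derivations commute, so Piola's identity $\Div C=0$ holds. Therefore $J(F)-J(G)=\sum_j(\partial_jf)C_j=\Div(fC)$.
\end{proof}

Taking $G=0$ and $I=A$ shows that every Jacobian is a divergence. Apply this to a polynomial map $F$ whose coefficients are indeterminates over $\Z$. By \eqref{eq:div} there are unique integer polynomials $D_a$ in these coefficients with
\begin{equation}\label{eq:D}
[J(F)]_a=\delta(a)\,D_a(F).
\end{equation}
By uniqueness they are compatible with changing the bound on the degree. Specialisation thus defines $D_a(F)$ for every polynomial map over every ring, compatibly with ring homomorphisms. We say that $F$ satisfies the \emph{divided Keller equations} if
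$$D_\one(F)=1\qquad\text{and}\qquad D_a(F)=0\quad\text{for all }a\neq\one.$$
They imply $J(F)=1$, and over a ring without $\Z$-torsion they are equivalent to it. The idea of enlarging the Keller equations by such consequences from characteristic zero is that of \cite{MR}.

\begin{prop}\label{Prop:nil}
Let $R\to B$ be a surjection with nil kernel, and let $F\in B[x]^n$ satisfy the divided Keller equations. Then $F$ has a lift to $R[x]^n$ that satisfies them. If $F$ is invertible, so is the lift.
\end{prop}

\begin{proof}
Choose a polynomial ring $P$ over $\Z$ mapping onto $R$, and a lift $G\in P[x]^n$ of $F$. Let $I\subset P$ be generated by $D_\one(G)-1$ and the $D_a(G)$ with $a\neq\one$. Only finitely many of these are non-zero, and all vanish in $B$. So the image of $I$ in $R$ is nilpotent. By \eqref{eq:div} and \eqref{eq:D} we have $J(G)=1+\Div h$, where $h$ has entries in $I[x]$.

Suppose more generally that $J(G)=1+\Div h$ with entries of $h$ in $I^m[x]$, where $m\geqslant1$. Put
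$$\omega=dx_1\wedge\cdots\wedge dx_n,\qquad \eta=\sum_i(-1)^{i-1}h_i\,dx_1\wedge\cdots\widehat{dx_i}\cdots\wedge dx_n,$$
so that $G^*\omega=\omega+d\eta$. Let $T=x-h$, and expand $T^*\omega$ multilinearly in the $dh_i$. The linear terms add up to $-d\eta$. Each higher term has the form
$$\pm\, dh_i\wedge dh_j\wedge\theta=\pm\, d(h_i\,dh_j\wedge\theta)$$
with $\theta$ closed. Hence $T^*\omega=\omega-d\eta+d\eta'$, where $\eta'$ has coefficients in $I^{2m}[x]$. The form $\eta''=T^*\eta-\eta$ also has coefficients in $I^{2m}[x]$, and
$$(G\circ T)^*\omega=\omega+d(\eta'+\eta'').$$
Thus replacing $G$ by $G\circ T$ doubles $m$ and does not change $G$ modulo $I$.

After finitely many steps $I^m$ vanishes in $R$. For the resulting $G$, equation \eqref{eq:div} gives $D_\one(G)-1\in I^m$ and $\delta(a)D_a(G)\in\delta(a)I^m$ for $a\neq\one$. Since $P$ has no $\Z$-torsion, we may cancel $\delta(a)$. The image of $G$ over $R$ is the required lift.

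If $F$ is invertible, compose this lift on either side with a lift of $F^{-1}$. The result is congruent to the identity modulo a nilpotent ideal of $R$, and is therefore invertible by successive approximation. Hence the lift is invertible.
\end{proof}

\begin{rem}\label{Rem:example}
Let $O$ and $k$ be as in the introduction. If a map over $k$ has a Keller lift to $O/p^m$ for every $m$, then \eqref{eq:D} shows that it satisfies the divided Keller equations. These are stronger than $J(F)=1$. Indeed, the map
$$F_\varepsilon=\bigl(x_1+\varepsilon\,x_1^p(x_2\cdots x_n)^{p-1},\,x_2,\ldots,x_n\bigr)$$
has $J(F_\varepsilon)=1+p\varepsilon(x_1\cdots x_n)^{p-1}$, so that $D_{p\one}(F_\varepsilon)=\varepsilon$. For $\varepsilon=1$ it is a Keller map over $\F_p$ with no Keller lift to $\Z/p^2$. Over $\F_p[\varepsilon]/\varepsilon^2$ it lies in $\SA_n$ and has no Keller lift to $(\Z/p^2)[\varepsilon]/\varepsilon^2$. So in part (a) of the main theorem one cannot replace $R_{\mathrm{red}}$ by an arbitrary quotient by a nil ideal.
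\end{rem}

\section{An integral Moser lemma}

Let $O$ be as in the introduction and put $A=O[x]$. Its henselisation $A^h$ along $(p)$ is a filtered colimit of \'etale $A$-algebras. Hence it has no $p$-torsion, and the $\partial_i$ extend to it uniquely. Moreover $A^h/p^m=A/p^m$ for all $m$.

An $O$-endomorphism $\sigma$ of $A^h$ that is bijective modulo $p$ is bijective. To see this, factor $\sigma|_A$ through an \'etale $A$-algebra $A'$ with $A'/p=A/p$. The new map $A\to A'$ is an isomorphism modulo $p$. By the Jacobian criterion it is \'etale along $p=0$. It therefore induces an isomorphism of henselisations, and this isomorphism is $\sigma$.

The weak completion $A^\dagger$ of \cite{MW} consists of the elements $\sum_mp^mf_m$ of the $p$-adic completion $\widehat A$ with $f_m\in A$ and $\deg f_m\leqslant C(m+1)$ for some $C$. It is stable under substitution of its elements for the variables.

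The next proof corrects a volume form one variable at a time, as Knothe \cite{Kn} and Moser \cite{Mo} do over the reals. The integrality of the operator $Q$ below is the fact behind the homotopy formula of \cite[Rem.~(3), p.~205]{MW}; see also \cite[Prop.~1]{ES}.

\begin{prop}\label{Prop:Moser}
Let $F\in k[x]^n$ satisfy the divided Keller equations. Then $F$ has a lift $\widetilde F\in(A^h)^n$ with $J(\widetilde F)=1$ whose image in $\widehat A^{\,n}$ lies in $(A^\dagger)^n$.
\end{prop}

\begin{proof}
Let $G\in A^n$ be any lift of $F$. By \eqref{eq:div} and \eqref{eq:D} we have $J(G)=1+p\Div h$ with $h\in A^n$. Put
$$\rho_j=1+p\sum_{i\leqslant j}\partial_ih_i,$$
so that $\rho_0=1$ and $\rho_n=J(G)$. For each $j\geqslant1$ we construct an $O$-endomorphism $\sigma_j$ of $A^h$, congruent to the identity modulo $p$, that carries $\rho_j\omega$ to $\rho_{j-1}\omega$. The tuple $\widetilde F=\sigma_1\cdots\sigma_n(G)$ then lifts $F$ and has Jacobian one.

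Fix $j$, and let $\rho_j^{[i]}=\partial_j^i\rho_j/i!\in A$. For a new variable $W$ set
$$Q(W)=\frac1p\int_0^{pW}\rho_j(x+se_j)\,ds=\sum_{i\geqslant0}\frac{p^i}{i+1}\,\rho_j^{[i]}\,W^{i+1}.$$
The sum is finite, and $p^i/(i+1)\in\Z_{(p)}$ for every prime $p$. As $\rho_j\equiv1$ modulo $p$, we have $\rho_j^{[i]}\in pA$ for $i\geqslant1$. Hence $Q(W)=W-pE(W)$ with $E\in A[W]$. By Hensel's lemma there is $w\in A^h$ with $Q(w)=-h_j$. Let $\sigma_j$ send $x_j$ to $x_j+pw$ and fix the other variables.

Let $P\in A[1/p]$ satisfy $\partial_jP=\rho_j$. The equation for $w$ reads
$$P(x+pwe_j)-P(x)=-ph_j.$$
Applying $\partial_j$ gives
$$\rho_j(x+pwe_j)\,(1+p\,\partial_jw)=\rho_j-p\,\partial_jh_j=\rho_{j-1},$$
which is the required property of $\sigma_j$.

It remains to see that $w$ maps into $A^\dagger$. Its image is the unique solution of $w=-h_j+pE(w)$ in $\widehat A$. So it equals $\sum_mp^mf_m$, where $f_0=-h_j$ and, for $m\geqslant1$, the polynomial $f_m$ is the coefficient of $T^{m-1}$ in $E(\sum_iT^if_i)$. Let $d\geqslant1$ bound $\deg h_j$, and let $e$ bound the total degree of $E$ in $x$ and $W$. Induction on $m$ gives $\deg f_m\leqslant d+med$.
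\end{proof}

\section{The divisor at infinity}

In this section $k$ is perfect of characteristic $p$, and $O=W(k)$. A Keller map $F$ over $k$ defines a finite separable extension $k(x)/k(F)$. We call $F$ \emph{tamely ramified at infinity} if the valuation $-\deg$ of $k(x)$ has ramification index prime to $p$ and separable residue extension over $k(F)$. This holds whenever $[k(x):k(F)]<p$, and in particular for every automorphism, tame or not.

\begin{prop}\label{Prop:divided}
A Keller map over $k$ that is tamely ramified at infinity satisfies the divided Keller equations.
\end{prop}

Let $y=(y_1,\ldots,y_n)$ be a second tuple of variables. Put $\mathcal G_y=O[y]_{(p)}$ and $\omega_y=dy_1\wedge\cdots\wedge dy_n$. A discrete valuation ring $V$ of $k(y)/k$ is called divisorial if its residue field has transcendence degree $n-1$ over $k$.

We use the following theorem of Zariski and Abhyankar \cite[Prop.~3]{Ab}; see also \cite[Lem.~2.45]{KM}. Let $R$ be a regular local ring essentially of finite type over $k$, dominated by a divisorial valuation ring $V$ of its fraction field. Then the sequence of local quadratic transforms of $R$ along $V$ reaches $V$ after finitely many steps. Lifting such sequences to characteristic zero in order to compare discrepancies is a device of Ishii \cite{Is}.

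\begin{lem}\label{Lem:valuation}
Let $V$ be a divisorial valuation ring of $k(y)/k$. There is a local subring $S\subset\mathcal G_y$, which is a localisation of a smooth $O$-algebra, with $S_{(p)}=\mathcal G_y$ and $S/pS=V$. Moreover there are $t,f_2,\ldots,f_n\in S$, a unit $u\in S^\times$ and $m\in\Z$ such that $t$ reduces to a uniformiser of $V$, the forms $dt,df_2,\ldots,df_n$ are a basis of $\Omega^1_{S/O}$, and
$$\omega_y=u\,t^m\,\frac{dt}{t}\wedge df_2\wedge\cdots\wedge df_n.$$
\end{lem}

\begin{proof}
Consider subrings $S\subset\mathcal G_y$ that are localisations of smooth $O$-algebras at primes containing $p$, satisfy $S_{(p)}=\mathcal G_y$, and for which $R=S/pS$ is dominated by $V$. Call such a ring \emph{adapted} if there are $z_1,\ldots,z_c\in S$ lifting a regular system of parameters of $R$, and integers $m_i$, such that $\omega_y$ is $z_1^{m_1}\cdots z_c^{m_c}$ times a generator of $\Omega^n_{S/O}$.

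The local ring of $\mathbb P^n_O$ at the centre of $V$ on $\mathbb P^n_k$ is adapted, because the divisor of $\omega_y$ is $-(n+1)$ times the hyperplane at infinity. We show that if $S$ is adapted, then the quadratic transform $R'$ of $R$ along $V$ is the reduction of an adapted ring $S'$.

Number the $z_i$ so that the reduction $\bar z_1$ has least valuation, and put $z_i'=z_i/z_1$ for $i\geqslant2$. Both $z_1,\ldots,z_c$ and their reductions are regular sequences. Hence
$$S[z_2',\ldots,z_c']=S[Z_2,\ldots,Z_c]/(z_1Z_i-z_i)_{i\geqslant2},$$
and this ring reduces modulo $p$ to $R[\bar z_2',\ldots,\bar z_c']\subset V$. Let $S'$ be its localisation at the preimage of the maximal ideal of $V$. Then $S'/pS'=R'$. As $S'$ is flat over $O$, the ring $R'$ is regular and $k$ is perfect, $S'$ is a localisation of a smooth $O$-algebra.

The residue field $\kappa$ of $R$ is separable over $k$. So $dz_1,\ldots,dz_c$ can be completed to a basis of $\Omega^1_{S/O}$ by forms $df_{c+1},\ldots,df_n$ with $f_j\in S$. The $n$ forms
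$$dz_1,\ dz_2',\ldots,dz_c',\ df_{c+1},\ldots,df_n$$
generate $\Omega^1_{S'/O}$ and are therefore a basis. The exterior product of the old basis is $z_1^{c-1}$ times that of the new one. Thus $\omega_y$ is a Laurent monomial in $z_1,z_2',\ldots,z_c'$ times a generator of $\Omega^n_{S'/O}$.

The ring $R'/(\bar z_1)$ is a localisation of $\kappa[Z_2,\ldots,Z_c]$. Hence $\bar z_1$ and those $\bar z_i'$ that are not units form part of a regular system of parameters of $R'$. Completing this system and lifting the new members arbitrarily shows that $S'$ is adapted.

By the theorem of Zariski and Abhyankar we arrive at an adapted ring with $R=V$. Then $c=1$, and we take $t=z_1$, $m=m_1+1$ and the $f_j$ as above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:divided}]
Embed $k(y)$ in $k(x)$ by $y\mapsto F$. Put $\tau=1/x_1$ and $\xi_i=x_i/x_1$ for $i\geqslant2$, and consider
$$S_\infty=O[\tau,\xi_2,\ldots,\xi_n]_{(p,\tau)}\ \subset\ \mathcal G_x=O[x]_{(p)}.$$
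Then $V_\infty=S_\infty/p$ is the valuation ring of $-\deg$. The form $\omega_x=dx_1\wedge\cdots\wedge dx_n$ satisfies
\begin{equation}\label{eq:omega}
\omega_x=\pm\,\tau^{-n}\,\frac{d\tau}{\tau}\wedge d\xi_2\wedge\cdots\wedge d\xi_n.
\end{equation}
The valuation ring $V=V_\infty\cap k(y)$ is divisorial. Choose $S,t,f_j,u,m$ for it by Lemma~\ref{Lem:valuation}. Write $\bar t=\bar\varepsilon\tau^e$ with $\varepsilon\in S_\infty^\times$, where $e$ is the ramification index.

We first determine $m$. The images of the $df_j$ form a basis of the differentials of the residue field of $V$. By separability they also do so for the residue field of $V_\infty$. Since $p\nmid e$, it follows that
$$\frac{d\bar t}{\bar t}\wedge d\bar f_2\wedge\cdots\wedge d\bar f_n=\Bigl(e\frac{d\tau}{\tau}+\frac{d\bar\varepsilon}{\bar\varepsilon}\Bigr)\wedge d\bar f_2\wedge\cdots\wedge d\bar f_n$$
generates $\tau^{-1}\Omega^n_{V_\infty/k}$. As $J(F)=1$, the forms $\omega_y$ and $\omega_x$ agree over $k(x)$. Comparing with \eqref{eq:omega} gives $em=-n$.

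Next we construct a lift of $F$ by rational functions whose Jacobian has no pole at infinity modulo $p^N$, for a given $N\geqslant1$. The ring $S$ is formally \'etale over $O[t,f_2,\ldots,f_n]$. Hence the map $S\to V\subset V_\infty$ lifts to an $O$-algebra homomorphism
$$\varphi:S\longrightarrow S_\infty/p^N\qquad\text{with}\qquad\varphi(t)=\varepsilon\tau^e.$$
Elements of $S\smallsetminus pS$ become units in $\mathcal G_x/p^N$, so $\varphi$ extends to $\mathcal G_y\to\mathcal G_x/p^N$. Let $Y_i\in\mathcal G_x$ represent $\varphi(y_i)$. Then $Y$ reduces to $F$ modulo $p$, and modulo $p^N$ we have
$$J(Y)\,\omega_x=\varphi(u)\,\varepsilon^m\,\tau^{-n}\Bigl(e\frac{d\tau}{\tau}+\frac{d\varepsilon}{\varepsilon}\Bigr)\wedge d\varphi(f_2)\wedge\cdots\wedge d\varphi(f_n).$$
By \eqref{eq:omega} this shows $J(Y)\in S_\infty+p^N\mathcal G_x$.

Now let $G\in O[x]^n$ be a polynomial lift of $F$. Lemma~\ref{Lem:congruent}, applied to $G\equiv Y$ modulo $p\mathcal G_x$, gives $s\in S_\infty$ and $h\in\mathcal G_x^n$ with
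\begin{equation}\label{eq:key}
J(G)\equiv s+p\Div h\pmod{p^N\mathcal G_x}.
\end{equation}

To compare coefficients we use the ring of iterated Laurent series
$$\mathcal L=\Lambda((\tau)),\qquad\Lambda=(O/p^N)((\xi_2))\cdots((\xi_n)).$$
The ideal $p\mathcal L$ is nilpotent, and $\mathcal L/p\mathcal L$ is a field containing $k(x)$. So $O[x]\to\mathcal L$ extends to $\mathcal G_x$. An element of $\mathcal L$ is a formal sum of Laurent monomials in $x$, and the exponent of $\tau$ in a monomial is minus its total degree. Termwise differentiation by $x_i$ is a derivation of $\mathcal L$. It agrees with $\partial_i$ on $O[x]$, hence on $\mathcal G_x$. In particular \eqref{eq:div} applies to the expansion of $h$.

The ring $S_\infty$ maps into $\Lambda[[\tau]]$, so the expansion of $s$ has no monomial of positive total degree. For $a\in\Z_{\geqslant1}^n$ with $a\neq\one$ this means $[s]_a=0$. From \eqref{eq:div}, \eqref{eq:D} and \eqref{eq:key} we obtain
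$$\delta(a)D_a(G)\in p\,\delta(a)O+p^NO.$$
As $N$ is arbitrary, $D_a(G)\in pO$, that is, $D_a(F)=0$. Finally $D_\one(F)$ is the constant term of $J(F)$, which is $1$.
\end{proof}

\begin{rem}
The corresponding lifting statement fails for symplectic forms. Over $\F_p$ the automorphism $x_3\mapsto x_3+x_1^{p-1}x_2^p$ of $\mathbb A^4$ preserves $dx_1\wedge dx_3+dx_2\wedge dx_4$. Any lift to $\Z/p^2$ changes this form by
$$p\bigl((x_1x_2)^{p-1}dx_1\wedge dx_2+d\eta\bigr)$$
for some $\eta$. This is non-zero, because the first summand in the bracket is not exact modulo $p$.
\end{rem}

\section{Lifts of automorphisms}

\begin{thm}\label{Thm:main}
Over a reduced ring every element of $\SA_n$ satisfies the divided Keller equations. Parts \textup{(a)}, \textup{(b)} and \textup{(c)} of the theorem in the introduction hold.
\end{thm}

\begin{proof}
A reduced ring embeds in a product of algebraically closed fields, so the first assertion can be checked over such a field. In characteristic zero it follows from \eqref{eq:D}, and in characteristic $p$ from Proposition~\ref{Prop:divided}. Proposition~\ref{Prop:nil} now gives (a).

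Let $F$ be as in (c). The degree $[k(x):k(F)]$ does not change when $k$ is replaced by its algebraic closure. So $F$ satisfies the divided Keller equations by Proposition~\ref{Prop:divided}, and Proposition~\ref{Prop:Moser} provides a lift $\widetilde F$ as required in (c).

If $F$ is an automorphism, the endomorphism $x\mapsto\widetilde F$ of $O[x]^h$ is bijective modulo $p$, hence bijective. Its reductions $F^{(m)}$ modulo $p^m$ lie in $\SA_n(O/p^m)$. Their degrees grow at most linearly because the components of $\widetilde F$ map into the weak completion. This proves (b).
\end{proof}

Part (d) is independent of the preceding sections. For $n\leqslant2$ the automorphism itself lifts, and for $n\geqslant3$ we apply the next proposition to $R=\Z$ and $c=p$. Adding variables and dilating them is a familiar technique in the study of stable equivalence; compare \cite{As,BEW}.

\begin{prop}\label{Prop:stable}
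Let $c$ be a non-zero-divisor of a ring $R$ such that $k=R/cR$ is a field. Let $n\geqslant3$ and $F\in\SA_n(k)$. Then $(F(x),y)$ lifts to $\SA_{2n}(R)$.
\end{prop}

\begin{proof}
Choose lifts $G,H\in R[x]^n$ of $F$ and $F^{-1}$, and put
\begin{align*}
\Phi(x,y)&=\Bigl(G(x)+cy,\ \frac{H(G(x)+cy)-x}{c}\Bigr),\\
\Psi(x,y)&=\Bigl(H(x)-cy,\ \frac{x-G(H(x)-cy)}{c}\Bigr).
\end{align*}
Both have coefficients in $R$, because $G$ and $H$ are inverse modulo $c$. Substitution shows that $\Phi$ and $\Psi$ are inverse to each other. Over $R[1/c]$ the map $\Phi$ is the composite of
$$(x,y)\mapsto(x,G(x)+cy)\qquad\text{and}\qquad(x,z)\mapsto\bigl(z,(H(z)-x)/c\bigr).$$
These have Jacobians $c^n$ and $c^{-n}$, so $\Phi\in\SA_{2n}(R)$.

Modulo $c$ we have $\Phi=(F(x),\,b(x)+M(x)y)$. Here $b\in k[x]^n$, and $M\in\SL_n(k[x])$ is the Jacobian matrix of $F^{-1}$ at $F(x)$. By Suslin's theorem \cite{Su}, for $n\geqslant3$ the group $\SL_n$ of a polynomial ring over a field is generated by elementary matrices. Hence $M$ lifts to $\widetilde M\in\SL_n(R[x])$. For a lift $\tilde b$ of $b$, the map $\Theta=(x,\,\tilde b+\widetilde My)$ lies in $\SA_{2n}(R)$, and $\Phi\circ\Theta^{-1}$ reduces to $(F(x),y)$.
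\end{proof}

\begin{rem}\label{Rem:open}
To lift $F\in\SA_n(\F_p)$ to $\SA_n(\Z)$, it suffices to lift it to $G\in\SA_n(\Z_{(p)})$. Indeed, affine elements of $\SA_n(\F_p)$ lift to $\Z$, so we may assume that $G$ is $x$ plus terms of degree at least two. Choose an integer $N\equiv1$ modulo $p$ divisible by all denominators in $G$ and $G^{-1}$. Then $N^{-1}G(Nx)$ lies in $\SA_n(\Z)$ and lifts $F$.

What remains of the question of Maubach and Rauf over $\Z$ is therefore whether the lift in $\Z_{(p)}[x]^h$ given by Theorem~\ref{Thm:main} can be chosen polynomial. We do not know this.
\end{rem}

\end{document}
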